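\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Pairs of periods and Seshadri constants of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note strengthens Lazarsfeld's lower bound \cite{L} for the Seshadri constant of an abelian variety. His bound depends only on the shortest period. We replace it by bounds that depend on pairs of periods, and on how the polarization pairs them.

Let $A=V/\Lambda$ be a complex abelian variety of dimension $g$, and let $L$ be an ample line bundle on $A$. The Seshadri constant \cite{D} is
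$$\eps(A)=\eps(A,L)=\inf_C\ \frac{L\cdot C}{\mult_0C},$$
where $C$ runs over the irreducible curves through the origin. Let $H$ be the Hermitian form on $V$ attached to $L$, antilinear in the first variable, and write
$$\langle v,w\rangle=\re H(v,w),\qquad |v|^2=H(v,v),\qquad E(v,w)=\im H(v,w)=\langle iv,w\rangle .$$
The symplectic form $E$ is integral on $\Lambda$, whose elements are the \emph{periods}. Buser and Sarnak \cite{BS} studied the minimum $m(A)$ of $|v|^2$ over the non-zero periods, and the main theorem of \cite{L} is
\begin{equation}\tag{L}
\eps(A)\ \ge\ \frac{\pi}{4}\,m(A).
\end{equation}

Bauer \cite{B} applied (L) to polarizations of arbitrary type. Hwang and To \cite{HT} estimated areas of curves near subtori, and Luef and Wang \cite{LW} gave a version of (L) for weighted Seshadri constants. By algebraic methods Nakamaye \cite{N} proved that $\eps(A)\ge1$, and that $\eps(A)\ge (L^g)^{1/g}/g$ when $A$ is simple (see also \cite{O}). I know of no bound in the literature, valid in all dimensions and expressed through lengths of periods, that improves on (L).

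We use two other invariants:
$$b(A)=\min\ |v|\,|w|,\qquad\qquad c(A)=\min\ \frac{|v|^2\,|w|^2}{|E(v,w)|}.$$
Both minima are taken over the pairs of periods with $E(v,w)\neq0$. For such a pair $1\le|E(v,w)|\le|v||w|$, so
$$\max\{1,m(A)\}\ \le\ b(A)\ \le\ c(A).$$
Our first result is that (L) holds, with the same constant, for $b$ in place of $m$.

\begin{thmA}
Every polarized abelian variety satisfies
$$\eps(A)\ \ge\ \frac\pi4\,b(A).$$
\end{thmA}

The second is that one can pass to $c$ at the cost of a logarithm.

\begin{thmB}
Put $R=\min\{\,c(A)/b(A),\ \sqrt{2g}\,\}$. Then
$$\eps(A)\ \ge\ \frac{c(A)}{11\,(4+\log R)}.$$
In particular $\eps(A)\ge c(A)/(44+11\log c(A))$, whatever the dimension.
\end{thmB}

Theorem B can give nearly the right order of magnitude when (L) gives only its square root. Let $n=2g-1$ be a prime $\equiv3\pmod 4$. Paley's conference matrix $P$ is skew-symmetric of size $2g$, has entries $\pm1$ off the diagonal, and satisfies $P^2=-n$. Take $\Lambda=\Z^{2g}$, with complex structure $P/\sqrt n$ and polarization $E(v,w)=Pv\cdot w$. Then $|v|^2=\sqrt n\,(v\cdot v)$, so $m=b=\sqrt n$. For integral vectors
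$$|E(v,w)|\le\sum|v_j|\sum|w_k|\le (v\cdot v)(w\cdot w),$$
with equality for $e_1,e_2$. Hence $c=n$. The periods $e_1$ and $Pe_1$ span an elliptic curve of degree at most $n$. Therefore
$$\frac{n}{44+\frac{11}2\log n}\ \le\ \eps(A)\ \le\ n .$$
So Theorem B is optimal apart from its denominator.

The invariant $c$ has a symplectic meaning. Let $K\subset V$ be the Voronoi cell, consisting of the points at least as close to $0$ as to any other period. By a theorem of Gluskin and Ostrover \cite{GO}, which we shall not need, the Ekeland--Hofer--Zehnder capacity of $K$ lies between $c/4$ and $c$. Lazarsfeld's proof uses the inscribed ball of $K$, whose embedding in $A$ is both holomorphic and symplectic. Up to a logarithm, the first requirement can be dropped.

\begin{cor}
If the standard ball of radius $r$ in $\C^g$ embeds symplectically in $(K,E)$, then
$$\eps(A)\ \ge\ \frac{\pi r^2}{44+\frac{11}2\log 2g}.$$
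\end{cor}

One cannot replace $K$ by $A$ here. All principally polarized abelian varieties of dimension $g$ are symplectomorphic, and by \cite{BS} they contain balls with $r^2$ of order $g$. Yet a product of elliptic curves has $\eps=1$.

Theorem A is most useful near the boundary of the moduli space, where $m(A)$ tends to $0$. Near the totally degenerate part of the boundary we can also find the best constant. Let $\ell(A)$ be the minimum of $\max\{|v|,|w|\}$ over the pairs of periods with $E(v,w)\ne0$, so that $\ell^2\ge b$.

\begin{prop}
One has
$$\eps(A)\ \ge\ b(A)\left(1-\frac{2\log2}{\pi}\cdot\frac{b(A)}{\ell(A)^2}\right).$$
\end{prop}

\begin{cor}
Let $A_\tau=\C^g/(\Z^g+\tau\Z^g)$, with its principal polarization. Let $y$ and $y^*$ be the minima on $\Z^g-\{0\}$ of the quadratic forms $\im\tau$ and $(\im\tau)^{-1}$. If $y^*\le y$, then $m(A_\tau)=y^*$, whereas
$$\eps(A_\tau)\ \ge\ \max\left\{\frac\pi4\sqrt{yy^*},\ \ \sqrt{yy^*}-\frac{2\log 2}{\pi}\,y^*\right\}.$$
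\end{cor}

The number $\sqrt{yy^*}$ is the Berg\'e--Martinet invariant \cite{BM} of $\im\tau$, and it is unchanged by scaling. For example, let $Y$ be a positive definite unimodular integral matrix with minimum $k$. By the theorem of Conway and Thompson \cite[Ch.~II, \S9]{MH}, $k$ can be of order $g$. If $\im\tau=tY$ with $t\ge1$, then (L) gives only $\eps\ge \pi k/4t$. Corollary 2 gives $\eps\ge k(1-0.45/t)$ for every value of $\re\tau$. When $\re \tau=0$ and $x$ is a minimal vector of $Y$, the periods $Yx$ and $itYx$ span an elliptic curve, and $\eps\le k=b$. So the Proposition is asymptotically sharp.

There is also a consequence for Jacobians. If a curve of genus at least $2$ is a $d$-sheeted cover of $\mathbf P^1$, then its Jacobian has $\eps<d$ by \cite[Proposition]{L}. By Theorem A, the curve carries two integral homology classes \emph{with non-zero intersection number} whose Hodge norms have product less than $4d/\pi$. Unlike the existence of one short class, this does not become automatic when the Jacobian degenerates.

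The results fall short in two respects. I have not been able to remove the logarithm from Theorem B, or to show that it is needed. Nor do I know the best constant in Theorem A; the hexagonal elliptic curve shows that it is at most $\sqrt3/2$.

Several ingredients of the proofs are classical. Theorem A rests on a monotonicity formula in which the metric varies along with the radius. It is a relative of Berndtsson's formula \cite{Be} for analytic sets near a convex subset of $\R^n\subset\C^n$. We apply it one scale at a time, as in Minkowski's proof of his theorem on successive minima. Theorem B uses Demailly's approach through singular metrics \cite{D}. The local potential is a maximum over linear forms of a function of one variable, as in Lundin's formula \cite{Lu}, and it is made periodic in the manner of a tropical theta function.

\section*{\S1. Stretching the Period Lattice}

Fix an irreducible curve $C\subset A$ through $0$. The constant $2$-form $E$ represents $c_1(L)$, so $L\cdot C$ is the area of $C$ for the metric $H$. The inequalities to be proved are homogeneous in $H$, and the integrality of $E$ will play no further role. In the proofs of Theorems A and B and of the Proposition we therefore rescale $H$ so that
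$$b(A)=1,$$
and we estimate $\area(C)$. Thus
\begin{equation}\label{orth}
E(v,w)=0\quad\text{for all periods with } |v|\,|w|<1 .
\end{equation}

Let $\Gamma\subset\Lambda$ be a subgroup, $G$ a positive definite Hermitian form on $V$, and $\rho>0$. Let $C_\Gamma$ be the inverse image of $C$ in $V/\Gamma$. Denote by
$$M(\Gamma,G,\rho)$$
the $G$-area of the part of $C_\Gamma$ at $G$-distance less than $\rho$ from the origin. If a subgroup $\Gamma'\subset\Gamma$ contains all elements of $\Gamma$ of $G$-length less than $2\rho$, then $V/\Gamma'\to V/\Gamma$ identifies the two balls of radius $\rho$. In that case
\begin{equation}\label{unfold}
M(\Gamma',G,\rho)=M(\Gamma,G,\rho).
\end{equation}

\begin{mainlemma}
Let $S\subset V$ be a real subspace with $\im G(S,S)=0$ and $\im G(S,\Gamma)=0$. Put $W=S\oplus iS$. Let $G_t$ be the orthogonal sum of $t^2G$ on $W$ and $G$ on $W^\perp$. Then for all $t\ge1$,
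$$M(\Gamma,G_t,\rho/t)\ \le\ M(\Gamma,G,\rho).$$
\end{mainlemma}

So one may lengthen the periods lying in $S$ by a factor $t$, provided that the radius is divided by $t$. The proof is postponed to \S3.

We apply the lemma repeatedly. Fix $0<a\le1$. Let $a_1<\dots<a_n$ be the lengths less than $a$ that occur among non-zero periods (possibly $n=0$), and put $a_{n+1}=a$. For $j\le n$ let $S_j$ be the real span of the periods of length $\le a_j$, and put $S_0=0$. For $j\le n+1$ let $\Gamma_j$ be the group generated by the periods of length $<1/a_j$. The $S_j$ increase and the $\Gamma_j$ decrease. By \eqref{orth},
\begin{equation}\label{iso}
E(S_j,S_j)=0,\qquad E(S_j,\Gamma_j)=0\qquad(j\le n).
\end{equation}
Let $P_k$ be the orthogonal complement of $S_{k-1}$ in $S_k$. Since $S_n$ is isotropic, there is an orthogonal decomposition
\begin{equation}\label{dec}
V=(P_1\oplus iP_1)\oplus\dots\oplus(P_n\oplus iP_n)\oplus V'
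\end{equation}
with $V'$ a complex subspace.

Define $H_j(x,y)=H(D_jx,y)$, where $D_j$ is multiplication by $\max\{1,a_j/a_k\}^2$ on $P_k\oplus iP_k$ and the identity on $V'$. Then $H=H_1\le\dots\le H_{n+1}$. As $D_jS_j=S_j$, the relations \eqref{iso} also hold for $\im H_j$. The form $H_{j+1}$ is obtained from $H_j$ as in the Main Lemma, with $S=S_j$ and $t=a_{j+1}/a_j$. Therefore
$$M\Big(\Gamma_j,H_j,\frac1{2a_j}\Big)\ \ge\ M\Big(\Gamma_j,H_{j+1},\frac1{2a_{j+1}}\Big)\ =\ M\Big(\Gamma_{j+1},H_{j+1},\frac1{2a_{j+1}}\Big).$$
The equality follows from \eqref{unfold}, because $H_{j+1}\ge H$. Also $\area(C)\ge M(\Lambda,H,1/2a_1)=M(\Gamma_1,H_1,1/2a_1)$. Writing $\Gamma=\Gamma_{n+1}$ and $H'=H_{n+1}$, we obtain
\begin{equation}\label{chain}
\area(C)\ \ge\ M\Big(\Gamma,H',\frac1{2a}\Big).
\end{equation}
A period of length $a_j<a$ lies in $S_j$, where $H'\ge(a/a_j)^2H$. Hence
\begin{equation}\label{long}
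\text{every non-zero period has $H'$-length at least $a$.}
\end{equation}

\begin{proof}[Proof of Theorem A]
Take $a=1$. By \eqref{chain}, \eqref{long} and \eqref{unfold}, we have $\area(C)\ge M(0,H',1/2)$. Lelong's inequality says that an analytic curve in a Euclidean ball of radius $\rho$ has area at least $\pi\rho^2$ times its multiplicity at the center. So $\area(C)\ge\frac\pi4\mult_0C$.
\end{proof}

\begin{proof}[Proof of Proposition]
Take $a=1/\ell$. By the definition of $\ell$, the real span of $\Gamma$ is isotropic for $E$. It contains $S_n$, so it is the sum of $S_n$ and a subspace of $V'$. It is therefore preserved by $D_{n+1}$, and is isotropic for $\im H'$ as well.

Use the metric $G=\pi^2\ell^2H'$ for the rest of this proof. Choose unitary coordinates $z=x+iy$ on $V$ in which $\Gamma\subset\R^g$. The non-zero elements of $\Gamma$ have length at least $\pi$, by \eqref{long}. We claim that for all $\rho>0$,
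\begin{equation}\label{cosh}
M(\Gamma,G,\rho)\ \ge\ 2\pi\,(\log\cosh\rho)\,\mult_0C .
\end{equation}
Granting this, take $\rho=\pi\ell^2/2$. Since $\log\cosh\rho\ge\rho-\log2$, inequality \eqref{chain} gives
$$\frac{\area(C)}{\mult_0C}\ \ge\ \frac{2\pi(\rho-\log2)}{\pi^2\ell^2}=1-\frac{2\log2}{\pi\ell^2},$$
as required.

To prove \eqref{cosh}, put $s=\min\{\operatorname{dist}(x,\Gamma),\pi/2\}$ and $t=|y|$. Consider on $V/\Gamma$ the function
$$\Phi=\log|\sin(s+it)|=\tfrac12\log\frac{\cosh2t-\cos2s}{2}.$$
It equals $\log|z|+O(1)$ near the origin, and is locally of class $C^{1,1}$ elsewhere. We show that it is plurisubharmonic. Where $s=\pi/2$ it is the convex function $\log\cosh|y|$, so it suffices to treat the region $|x|<\pi/2$. There $\Phi=U(|x|^2,|y|^2)$, with
$$U(\sigma,\theta)=\tfrac12\log\frac{\beta(\theta)-\alpha(\sigma)}2,\qquad \alpha(\sigma)=2+\cos2\sqrt\sigma,\qquad\beta(\theta)=2+\cosh2\sqrt\theta .$$

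The function $\log\alpha$ is convex on $[0,\pi^2/4)$. Indeed, its derivative at $\sigma=s^2$ is $-2$ divided by
$$4s\cot s-2s\cot2s=3+2\sum_{k\ge1}(4^k-4)\,\zeta(2k)\,(s/\pi)^{2k},$$
which is positive and increasing. The function $\log\beta$ is concave. Indeed, its derivative at $\theta=u^2/4$ is $2$ divided by $u(2+\cosh u)/\sinh u$. This quotient increases, because the ratios $3,3,5,7,\dots$ of corresponding Taylor coefficients are non-decreasing. Now $\lambda\mapsto\log(1-e^\lambda)$ is concave and decreasing, and
$$\log(\beta-\alpha)=\log\beta+\log\big(1-e^{\log\alpha-\log\beta}\big).$$
It follows that $U$ is concave.

Let $\Pi$ be the orthogonal projection onto a complex line in $V$, and put $z_1=x$, $z_2=iy$. The Laplacian of $\Phi$ in the direction of this line is
$$2U_1+2U_2+4\sum_{j,k}U_{jk}\langle \Pi z_j,\Pi z_k\rangle\ \ge\ 2U_1+2U_2+4s^2U_{11}+4t^2U_{22}.$$
The inequality holds because $(U_{jk})\le0$ and projection decreases Gram matrices. The right side is the Laplacian of $\log|\sin(s+it)|$ in the $(s,t)$-plane, which is zero. So $\Phi$ is plurisubharmonic.

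Let $r$ be the distance to the origin in $V/\Gamma$. Then
$$|\nabla\Phi|=|\cot(s+it)|\le\coth r .$$
This is clear when $|\cot(s+it)|\le1$. Otherwise $s<\pi/2$, and $w=\tan(s+it)$ lies in the unit disc, so $r=|\arctan w|\le\operatorname{artanh}|w|$.

The compactly supported Lipschitz function $h=(\log\cosh\rho-\log\cosh r)^+$ satisfies $|\nabla h|\le\tanh r$. On the normalization of $C_\Gamma$, the positive measure $\Delta\Phi$ has mass $2\pi\mult_0C$ over the origin. Hence
$$2\pi(\log\cosh\rho)\mult_0C\ \le\ \int h\,\Delta\Phi\ =\ -\int\langle\nabla h,\nabla\Phi\rangle\ \le\ M(\Gamma,G,\rho),$$
with gradients taken along the curve. This is \eqref{cosh}.
\end{proof}

\begin{proof}[Proof of Corollary 2]
For $p,q\in\Z^g$ one has
$$|p+\tau q|^2=(\im\tau)^{-1}[\,p+(\re\tau) q\,]+(\im\tau)[\,q\,],$$
where brackets denote the value of a quadratic form. So $m=y^*$. If two periods pair non-trivially, then one of them has $q\ne0$. Hence $b\ge\sqrt{yy^*}$ and $\ell^2\ge y$. Now apply Theorem A and the Proposition. The bound in the latter increases with $\ell$, and also with $b$ in the range $b\le\ell^2$.
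\end{proof}

\section*{\S2. Local Positivity and the Voronoi Cell}

To prove Theorem B we construct a semipositive singular metric with an isolated logarithmic pole. Away from the pole, its local potential is a convex function that changes little under translation by periods. This is what allows the translates to be glued.

\begin{proof}[Proof of Theorem B]
\emph{Step 1: two norms.} We claim that the real vector space $V$ carries a norm $\|\cdot\|$ and a Euclidean norm $q$ such that, for all $x\in V$ and $p\in\Lambda$,
\begin{equation}\label{norms}
|\langle x,p\rangle|\le|p|^2\,\|x\|,\qquad \|ip\|\le\frac{|p|^2}{c},\qquad \|x\|\le q(x)\le R\,\|x\| .
\end{equation}
The norm
$$\|x\|_0=\max_{0\ne v\in\Lambda}\frac{|\langle x,v\rangle|}{|v|^2}$$
has the first property, and it has the second by the definition of $c$. If $R=\sqrt{2g}$, take $\|\cdot\|=\|\cdot\|_0$ and obtain $q$ from John's ellipsoid theorem.

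Otherwise $R=c$, since $b=1$. Use the decomposition \eqref{dec} with $a=1$. Let $B$ be the real symmetric operator equal to $a_k$ on $P_k$, to $1/a_k$ on $iP_k$, and to $1$ on $V'$. Then $B^{-1}i=iB$.

Every period $p$ lies in the sum of the eigenspaces of $B$ with eigenvalue at most $|p|$. Indeed, if $|p|=a_j<1$ then $p\in S_j$. If $|p|\ge1$, then by \eqref{iso} $p$ is orthogonal to $iP_k$ whenever $1/a_k>|p|$. Thus $|Bp|\le|p|^2$. The Euclidean norm $q(x)=|B^{-1}x|$ therefore satisfies
$$|\langle x,p\rangle|\le q(x)\,|Bp|\le |p|^2q(x),\qquad q(ip)=|Bp|\le|p|^2 .$$
So \eqref{norms} holds with $\|x\|=\max\{\|x\|_0,\ q(x)/c\}$.

\smallskip
\emph{Step 2: a function of one variable.} Put
$$T=8+2\log R,\qquad \delta=\frac{3}{\sinh(T-2)}.$$
Since $\sinh(T-2)\ge R^2\sinh6>200R^2$, we have $4R^2\delta<0.06$. For $\zeta=s+it$ define
$$\gamma(\zeta)=\log\Big|\tanh\frac\zeta2\Big|^2=\log\frac{\cosh s-\cos t}{\cosh s+\cos t}\qquad\text{if } |t|\le\frac\pi2,$$
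and $\gamma(\zeta)=0$ otherwise. Then $\gamma\le0$, and $\gamma$ vanishes on the edges of the strip. Inside the strip it is harmonic apart from the pole $\log|\zeta|^2$, and
$$|\nabla\gamma|=\frac{2}{\sqrt{\sinh^2s+\sin^2t}},\qquad |\gamma|\le2\operatorname{arsinh}\frac1{\sinh|s|}\le\frac2{\sinh|s|}.$$

Choose a piecewise quadratic $C^1$ function $\chi(s)$ with values in $[0,1]$, equal to $1$ for $|s|\le T-2$ and to $0$ for $|s|\ge T$, with $|\chi'|\le1$ and $|\chi''|\le1$. Put
$$\phi(\zeta)=\chi(s)\gamma(\zeta)+2\big(|t|-\tfrac\pi2\big)^+ .$$
In the punctured open strip,
$$\Delta\phi=\chi''\gamma+2\chi'\,\partial_s\gamma\ \ge\ -\frac6{\sinh(T-2)}=-2\delta .$$
Across each edge, the outward derivative of $\phi$ jumps from $2\chi(s)/\cosh s$ up to $2$. Hence
\begin{equation}\label{subh}
\phi(\zeta)+\tfrac\delta2|\zeta|^2\quad\text{is subharmonic on }\C .
\end{equation}

\smallskip
\emph{Step 3: the local potential.} Let $\mathcal F$ be the compact set of $\C$-linear forms $f$ on $V$ with $|\re f|\le4T\|\cdot\|$. Put $N(x)=4T\|ix\|$ and $Q(x)=4Tq(ix)$. Then
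$$\max_{f\in\mathcal F}|\re f(x)|=4T\|x\|,\qquad\max_{f\in\mathcal F}|\im f(x)|=N(x),\qquad N\le Q\le RN .$$
Define
$$u(x)=\max_{f\in\mathcal F}\ (\chi\gamma)(f(x)).$$
This function is non-positive, is continuous away from $0$, and equals $\log|x|^2+O(1)$ near $0$. It vanishes if $\|x\|\ge1/4$ or if $N(x)\ge\pi/2$. Considering separately the cases $N\le\pi/2$ and $N>\pi/2$, one finds
$$\max_{f\in\mathcal F}\ \phi\circ f=u+2\big(N-\tfrac\pi2\big)^+ .$$

For $f\in\mathcal F$ we have $|f(x)|^2\le Q(x)^2+Q(ix)^2$, an inequality between Hermitian forms. The quadratic form $Q(x)^2-Q(ix)^2$ is pluriharmonic. So $Q^2-\frac12|f|^2$ is plurisubharmonic, and by \eqref{subh} so is $\phi\circ f+\delta Q^2$. Taking the maximum over $f$, we see that
\begin{equation}\label{psh}
u+2\big(N-\tfrac\pi2\big)^++\delta Q^2\quad\text{is plurisubharmonic on } V.
\end{equation}

Let $\vartheta(\lambda)=\lambda^2$ for $0\le\lambda\le2R$, and $\vartheta(\lambda)=4R\lambda-4R^2$ for $\lambda\ge2R$. The function
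$$\psi=2\big(N-\tfrac\pi2\big)^++\delta\,\vartheta(Q)$$
is convex. The sum $u+\psi$ coincides with the function in \eqref{psh} on $\{N<2\}$, and with $\psi$ on $\{N>\pi/2\}$. So $u+\psi$ is plurisubharmonic on $V$.

Put $\kappa=2c/(11T)$, which is the bound in the theorem. By \eqref{norms}, for all $x\in V$ and $p\in\Lambda$,
\begin{equation}\label{lip}
\kappa\,|\psi(x-p)-\psi(x)|\ \le\ \kappa\,(2+4R^2\delta)\,N(p)\ \le\ \frac{8\cdot2.06}{11}\,|p|^2\ \le\ \frac32\,|p|^2 .
\end{equation}

\smallskip
\emph{Step 4: gluing.} Define
$$\Psi(x)=\max_{p\in\Lambda}\ \big\{\kappa\,\psi(x-p)+2\pi\langle x,p\rangle-\pi|p|^2\big\}.$$
Locally only finitely many terms matter, and $\Psi$ is convex. The difference
$$\Psi(x)-\pi|x|^2=\max_{p\in\Lambda}\ \big\{\kappa\,\psi(x-p)-\pi|x-p|^2\big\}$$
is $\Lambda$-periodic.

On the open set $\Omega=\{\|x\|<0.26\}$, the first inequality of \eqref{norms} gives
$$2\pi\langle x,p\rangle-\pi|p|^2\le-0.48\,\pi|p|^2\le-\tfrac32|p|^2 .$$
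By \eqref{lip}, the maximum is then attained at $p=0$. So $\Psi=\kappa\psi$ on $\Omega$. The set $\Omega$ contains the support of $u$. Its translates by periods are disjoint, because $\|p\|\ge1$ for $p\ne0$. It follows that
$$\widetilde\Psi(x)=\Psi(x)+\kappa\sum_{p\in\Lambda}u(x-p)$$
is plurisubharmonic on $V$.

The function $\varphi=\widetilde\Psi-\pi|x|^2$ descends to $A$. It is continuous away from $0$, equals $\kappa\log|x|^2+O(1)$ near $0$, and satisfies
$$E+\frac{i}{2\pi}\partial\bar\partial\varphi\ \ge\ 0 .$$
On the normalization of $C$, this current is a positive measure of total mass $\area(C)$. Its mass at the points over $0$ is $\kappa\mult_0C$. Hence $\area(C)\ge\kappa\mult_0C$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Let $v,w$ be periods realizing $c$. The linear functions $\langle x,v\rangle/|v|^2$ and $\langle x,w\rangle/|w|^2$ are bounded by $1/2$ in absolute value on $K$, and their Poisson bracket is $\pm1/c$. So in suitable linear symplectic coordinates, $K$ lies in the product of a rectangle of area $c$ with $\R^{2g-2}$. Gromov's non-squeezing theorem \cite{G} gives $\pi r^2\le c$. Now apply Theorem B.
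\end{proof}

\section*{\S3. Proof of Main Lemma}

In this section lengths, inner products and areas refer to $G$. Let $\omega$ and $\omega_t$ be the K\"ahler forms of $G$ and $G_t$. Since $S$ is isotropic, there are unitary coordinates $z_j=x_j+iy_j$ in which $S$ is the real span of the first $k$ basis vectors. Put
$$\omega_W=\sum_{j\le k}dx_j\wedge dy_j,\qquad \eta=\sum_{j\le k}y_j\frac{\partial}{\partial y_j}.$$
Thus $\eta(z)$ is the orthogonal projection of $z$ to $iS$, and
$$\omega_t=\omega+(t^2-1)\,\omega_W,\qquad d(\iota_\eta\omega)=\omega_W .$$
The hypothesis $\im G(S,\Gamma)=0$ says that $y_1,\dots,y_k$ vanish on $\Gamma$. So $\eta$ descends to a vector field on $V/\Gamma$.

On $V/\Gamma$ define
$$\sigma_t(z)=t^2\min_{p\in\Gamma}G_t(z-p,z-p),\qquad \sigma=\sigma_1 .$$
Let $h$ be a smooth non-increasing function on $[0,\infty)$ with compact support, and set
$$F(t)=\int h(\sigma_t)\,\omega_t .$$
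All integrals are over the normalization of $C_\Gamma$. It is enough to show that $F$ is non-increasing, since the lemma then follows on letting $h$ increase to the indicator function of $[0,\rho^2)$.

Locally $\sigma_t(z)$ is the minimum of finitely many smooth functions of $(t,z)$. It is therefore locally Lipschitz and has a right derivative in $t$ everywhere. By dominated convergence the same is true of $F$. We must show that the right derivative of $F$ is non-positive. The hypotheses of the lemma hold for each $G_t$, and $(G_t)_s=G_{ts}$. So after replacing $G$ by $G_t$ and rescaling the argument of $h$, we need only consider $t=1$.

Given $z$, write $\xi=z-p$, where $p$ is a point of $\Gamma$ nearest to $z$. Then $|\xi|^2=\sigma$, and $\eta$ is the projection of $\xi$ to $iS$. If $\xi_W$ is the projection of $\xi$ to $W$, then the derivative of $t^2G_t(\xi,\xi)$ at $t=1$ is $2|\xi|^2+2|\xi_W|^2$. This holds for every nearest point. So the right derivative $\dot\sigma$ of $\sigma_t$ at $t=1$ satisfies
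\begin{equation}\label{dot}
\dot\sigma\ \ge\ 2\sigma+2|\eta|^2 .
\end{equation}

At almost every point the curve is smooth and the restriction of $\sigma$ to it is differentiable. Let $\Pi$ be the orthogonal projection onto the tangent line at such a point. The function $|\cdot-p|^2$ touches $\sigma$ from above there, so the gradient of $\sigma$ along the curve is $2\Pi\xi$. Hence on the curve
$$d\sigma\wedge\iota_\eta\omega=2\langle\Pi\xi,\eta\rangle\,\omega .$$
Stokes' theorem for the compactly supported Lipschitz form $h(\sigma)\,\iota_\eta\omega$ now gives
$$\int h(\sigma)\,\omega_W=-2\int h'(\sigma)\,\langle\Pi\xi,\eta\rangle\,\omega .$$
The right derivative of $F$ at $1$ is therefore
\begin{equation}\label{der}
\int h'(\sigma)\,\dot\sigma\,\omega+2\int h(\sigma)\,\omega_W=\int h'(\sigma)\,\big(\dot\sigma-4\langle\Pi\xi,\eta\rangle\big)\,\omega .
\end{equation}

Finally, $2\Pi-1$ is an isometry, $\langle\xi,\eta\rangle=|\eta|^2$, and $|\eta|\le|\xi|$. Thus
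$$2\langle\Pi\xi,\eta\rangle=\langle(2\Pi-1)\xi,\eta\rangle+\langle\xi,\eta\rangle\ \le\ \sigma+|\eta|^2 .$$
Together with \eqref{dot}, this gives $\dot\sigma\ge4\langle\Pi\xi,\eta\rangle$. As $h'\le0$, the integral \eqref{der} is non-positive. \qed

\end{document}
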